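\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{\lfloor nt\rfloor}

\begin{document}

\title{Necessary and sufficient conditions for symmetric stochastic integration with respect to self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

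\begin{abstract}
We characterize the integrands $f'$ for which the $\nu$-symmetric Riemann sums of a self-similar Gaussian process with increment exponent $0<\alpha<1$ converge. Let $2\ell$ be the lowest degree for which the quadrature rule $\nu$ is not exact. For $\alpha=(2\ell+1)^{-1}$, the It\^o formula in law was known for $f\in\Cc^{8\ell+2}$. We prove it for $f\in W^{2\ell+1,2}_{\loc}$, and we show that otherwise the sums are not bounded in probability at any positive time. For $\alpha>(2\ell+1)^{-1}$, the sums converge in probability if and only if $f$ belongs locally to the little Besov space $b^{1/\alpha}_{2,\infty}$. For $\alpha<(2\ell+1)^{-1}$, they are bounded in probability only for polynomials $f$ of degree at most $2\ell$.
\end{abstract}

\section{Introduction}
Let $X=\{X_t\}_{t\ge0}$ be a centered Gaussian process with continuous paths, self-similar of order $\beta\in(0,1)$, and let $\Fc$ be the $\sigma$-field it generates. With $\phi(x)=\E[X_1X_x]$, its covariance is
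\[
R(u,t)=\E[X_uX_t]=u^{2\beta}\phi(t/u),\qquad 0<u\le t.
\]
Given a probability measure $\nu$ on $[0,1]$ which is invariant under $y\mapsto1-y$, this paper is concerned with the \emph{$\nu$-symmetric Riemann sums}
\[
S_n^\nu(g,t)=\sum_{j=0}^{\Nt-1}\Delta_j\int_0^1g(X_{j/n}+y\Delta_j)\,\nu(dy),\qquad \Delta_j=X_{(j+1)/n}-X_{j/n}.
\]
We write $f$ for a primitive of $g$. The sums telescope if $\nu$ is Lebesgue measure, and we exclude this case. By symmetry, the first nonzero moment of $\mu(dy)=dy-\nu(dy)$ then has an even order $2\ell\ge2$. We set
\[
q=2\ell+1,\qquad \kappa=\frac1{(2\ell)!}\int_0^1y^{2\ell}\mu(dy)\ne0.
\]
The trapezoidal, Simpson and Milne rules have $\ell=1$, $2$ and $3$, respectively.

When $X$ is a fractional Brownian motion (fBm) with Hurst parameter $H>\frac1{4\ell+2}$, Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} constructed the $\nu$-symmetric integral and proved the chain rule for $f\in\Cc^{4\ell+2}$. At $H=\frac1{4\ell+2}$ the convergence is in law, and an independent noise appears. This was proved for $\ell=1$ in \cite{NRS}, for $\ell=2$ in \cite{Simpson}, and for all $\ell$ by Binotto, Nourdin and Nualart \cite{BNN}, for $f\in\Cc^{20\ell+5}$ with moderate growth. For other self-similar processes the role of $2H$ is played by the increment exponent $\alpha$ of hypothesis (H.1) below. Harnett, Jaramillo and Nualart proved the following.

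\begin{theorem}[\cite{HJN}]\label{thm:HJN}
Assume (H.1) and (H.2) below, with $\gamma<0$, $\beta\le\frac12$ and $\alpha=\frac1{2\ell+1}$. If $f\in\Cc^{8\ell+2}(\R)$, then $S_n^\nu(f',\cdot)$ converges stably in the Skorohod space $\mathbf D[0,\infty)$ to
\begin{equation}\label{eq:limit}
f(X_t)-f(0)-\kappa\int_0^tf^{(2\ell+1)}(X_u)\,dY_u,\qquad t\ge0,
\end{equation}
where $Y$ is the Gaussian process \eqref{eq:Y}, independent of $X$.
\end{theorem}

For $\alpha>\frac1{2\ell+1}$ they obtained convergence in probability for the same functions. Two later results for the fBm use fewer derivatives. Nualart and Zeineddine \cite{NZ} proved a limit theorem for weighted odd power variations, which covers the leading term of the error when $f\in\Cc^{4\ell+2}$. Matsuda and Perkowski \cite[Section 3]{MP} proved that trapezoidal sums converge for $\frac16<H<\frac12$ when $g$ is H\"older of order greater than $\frac1{2H}-1$. Their result also allows general partitions and higher dimensions, which we do not consider.

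These are all sufficient conditions. The expression \eqref{eq:limit}, however, makes sense as soon as $f^{(2\ell+1)}$ is locally square integrable. We show that this is exactly the condition for convergence, and we find the exact condition for convergence in probability at every other $\alpha\in(0,1)$.

\subsection{Main results}
Throughout, $0<\alpha<1$, $\alpha\le2\beta$, and the following hypotheses are in force.
\begin{enumerate}[(H.1)]
\item $\phi\in\Cc^2(1,\infty)$, and for some $\lambda>0$ the function $\phi(x)+\lambda(x-1)^\alpha$ has a bounded derivative on $(1,2]$.
\item There are $C>0$ and $\gamma<\beta$ such that $|\phi''(x)|\le C(x-1)^{\alpha-2}$ for $1<x\le2$ and $|\phi''(x)|\le Cx^{\gamma-2}$ for $x>2$.
\end{enumerate}
These are the hypotheses of \cite{HJN} without the restrictions $\gamma<0$ and $\beta\le\frac12$. They hold for the fractional and subfractional Brownian motions with $\alpha=2H<1$, and for the bifractional Brownian motion with $\alpha=2HK<1$. They also hold for $t^{\beta-H}B^H_t$, where $B^H$ is an fBm, $H<\frac12$ and $H\le\beta<1$.

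Write $x^q=\sum_{k=1,3,\dots,q}c_kH_k(x)$ in terms of Hermite polynomials, and let $\varrho(p)=\frac12(|p+1|^\alpha+|p-1|^\alpha-2|p|^\alpha)$. With $W$ a Brownian motion independent of $X$, define
\begin{equation}\label{eq:Y}
Y_t=\sigma\int_0^tu^{q(\beta-\alpha/2)}\,dW_u,\qquad
\sigma^2=(2\lambda)^q\sum_{k=3,5,\dots,q}k!\,c_k^2\sum_{p\in\mathbb Z}\varrho(p)^k .
\end{equation}
For $\alpha=1/q$ this is the process denoted by $\sigma_\ell Y$ in \cite{HJN}. Recall that $\zeta_n$ converges \emph{stably} to $\zeta$ if $\E[F(\zeta_n)M]\to\E[F(\zeta)M]$ for all bounded continuous $F$ and all bounded $\Fc$-measurable $M$.

\begin{definition}
Let $s>0$. A function $g\in L^2_{\loc}(\R)$ belongs to $B^s_{2,\infty,\loc}$ if, for every $\chi\in\Cc_c^\infty(\R)$,
\[
\int_{|\xi|\ge A}|\widehat{\chi g}(\xi)|^2d\xi=O(A^{-2s})\qquad\text{as }A\to\infty.
\]
It belongs to $b^s_{2,\infty,\loc}$ if this holds with $o(A^{-2s})$.
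\end{definition}

The smaller space contains the Sobolev space $W^{s,2}_{\loc}$, and hence all locally H\"older functions of order greater than $s$. We denote by $\mathcal P$ the polynomials of degree less than $2\ell$. Membership in any of these classes is understood up to a null set.

We call a Borel function $g$ \emph{admissible} if it is locally square integrable and bounded near the origin. Every locally bounded Borel function is admissible. Boundedness near the origin is used only for the summand $j=0$, in which $X_0=0$ is not random.

\begin{theorem}\label{thm:critical}
Let $\alpha=\frac1{2\ell+1}$ and let $g=f'$ be admissible. The following are equivalent.
\begin{enumerate}[(a)]
\item $f\in W^{2\ell+1,2}_{\loc}(\R)$.
\item For some $t>0$, the sequence $S_n^\nu(g,t)$ is bounded in probability.
\item $S_n^\nu(g,\cdot)$ converges stably in $\mathbf D[0,\infty)$.
\end{enumerate}
When they hold, the limit is \eqref{eq:limit}. For any $t>0$, the sequence $S_n^\nu(g,t)$ converges in probability if and only if $g\in\mathcal P$.
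\end{theorem}

\begin{theorem}\label{thm:noncritical}
Let $g=f'$ be admissible, $t>0$ and $s=\frac1\alpha-1$.
\begin{enumerate}[(i)]
\item Let $\alpha>\frac1{2\ell+1}$. Then $S_n^\nu(g,t)$ is bounded in probability if and only if $g\in B^s_{2,\infty,\loc}$. It converges in probability if and only if $g\in b^s_{2,\infty,\loc}$. In that case $S_n^\nu(g,\cdot)\to f(X_\cdot)-f(0)$ in probability, uniformly on compact intervals.
\item Let $\alpha<\frac1{2\ell+1}$. Then $S_n^\nu(g,t)$ is bounded in probability if and only if $g\in\mathcal P$.
\end{enumerate}
\end{theorem}

For instance, let $X$ be an fBm and $f(x)=|x|^p$, where $p\ge1$ is not an even integer. At $H=\frac16$, the trapezoidal sums converge in law exactly when $p>\frac52$. For $p=1$, $H<\frac12$ and any $\nu$, the sums converge in probability exactly when $H>\frac13$.

Both theorems come from a description of the size of the error. Set
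\[
\eps_g(x,x')=(x'-x)\int_0^1g(x+y(x'-x))\,\mu(dy),\qquad
\eps_j(g)=\eps_g(X_{j/n},X_{(j+1)/n}),
\]
and $\Ec_n(g,t)=\sum_{j=1}^{\Nt-1}\eps_j(g)$. For $t\ge1/n$,
\begin{equation}\label{eq:decomp}
f(X_{\Nt/n})-f(0)=S_n^\nu(g,t)+\eps_0(g)+\Ec_n(g,t).
\end{equation}
For $s>0$, put $v_n(s)=n^{(\alpha(s+1)-1)/2}$ and
\[
(\Bc^s,\Bc^s_0)=
\begin{cases}
(B^s_{2,\infty,\loc},\ b^s_{2,\infty,\loc})&\text{if }s<2\ell,\\
(W^{2\ell,2}_{\loc},\ \mathcal P)&\text{if }s=2\ell,\\
(\mathcal P,\ \mathcal P)&\text{if }s>2\ell.
\end{cases}
\]

\begin{theorem}\label{thm:rates}
Let $\alpha\in(0,1)$, $s>0$ and $g\in L^2_{\loc}(\R)$.
\begin{enumerate}[(i)]
\item For each $T>0$, the sequence $v_n(s)\sup_{t\le T}|\Ec_n(g,t)|$ is bounded in probability if $g\in\Bc^s$, and tends to zero in probability if $g\in\Bc^s_0$.
\item If $g\in W^{2\ell,2}_{\loc}$, then $v_n(2\ell)\Ec_n(g,\cdot)$ converges stably in $\mathbf D[0,\infty)$ to $Z_t(g)=\kappa\int_0^tg^{(2\ell)}(X_u)\,dY_u$.
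\item Fix $t>0$. If $v_n(s)\Ec_n(g,t)$ is bounded in probability, then $g\in\Bc^s$. If it converges in probability to any limit, then $g\in\Bc^s_0$.
\end{enumerate}
\end{theorem}

The proofs rest on three points.
\begin{itemize}
\item Hypotheses (H.1) and (H.2) already imply a two-sided local nondeterminism property. As in Tudor and Xiao \cite{TX}, we obtain it from the spectral density of the Lamperti transform.
\item The errors $\eps_j(g)$ form a mixingale, so McLeish's argument \cite{McL} gives a maximal inequality with no loss of derivatives. Conditioning on a shifted past is also the basis of \cite{MP}. Fourier methods with a random shift were used for Sobolev integrands by Altmeyer \cite{Alt}.
\item The sampled process contains an independent white noise of the size of its increments. Resampling part of this noise turns a bound in probability at a single time into a regularity estimate for $g$.
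\end{itemize}

\begin{remark}
In Theorem \ref{thm:noncritical}(i), if $g$ lies in $B^s_{2,\infty,\loc}$ but not in $b^s_{2,\infty,\loc}$, the sums are bounded and do not converge in probability. We do not determine which of these $g$ give convergence in law.
\end{remark}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:var} treats the power variations of $X$, and Section \ref{sec:main} contains the proofs of the three theorems. Four technical lemmas are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Elements of Fourier analysis}
Let $\widehat g(\xi)=\int e^{-i\xi x}g(x)dx$ and $w(y)=\min(1,|y|)^{2\ell}$. For $g\in L^2(\R)$ and $h>0$, define
\[
N(g,h)^2=\frac1{2\pi}\int_\R|\widehat g(\xi)|^2w(h\xi)^2d\xi .
\]
Clearly
\begin{equation}\label{eq:N}
N(g,h)\le\min\{\|g\|_2,\,h^{2\ell}\|g^{(2\ell)}\|_2\},\qquad N(g,ch)\le(1\vee c)^{2\ell}N(g,h).
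\end{equation}
Moreover $N(g,h)^2\le C\sum_{k\ge0}2^{-4\ell k}\int_{|\xi|\ge2^{-k}/h}|\widehat g|^2$. Hence, for $\chi\in\Cc_c^\infty$ and $h\to0$,
\begin{equation}\label{eq:NB}
N(\chi g,h)=
\begin{cases}
O(h^s)&\text{if }g\in\Bc^s,\ s\le2\ell,\\
o(h^s)&\text{if }g\in\Bc_0^s,\ s<2\ell.
\end{cases}
\end{equation}
For $g_\xi(x)=e^{i\xi x}$, the symmetry of $\mu$ gives
\begin{equation}\label{eq:mode}
\eps_{g_\xi}(x,x')=e^{i\xi(x+x')/2}m_\xi(x'-x),
\end{equation}
where $m_\xi(z)=z\int_0^1\cos(\xi z(y-\frac12))\mu(dy)$. The function $m_\xi$ is odd. Since the moments of $\mu$ of order less than $2\ell$ vanish,
\begin{equation}\label{eq:m}
|m_\xi(z)|\le C|z|\,w(\xi z),\qquad |m_\xi'(z)|\le C|\xi z|^{2\ell}.
\end{equation}

\subsection{Limit theorems and a maximal inequality}
Let $\Hg$ be the Hilbert space associated with $X$, and let $I_k$ be the multiple integral of order $k$. We use the fourth moment theorem of Nualart and Peccati, in the vector form due to Peccati and Tudor; see \cite[Theorems 5.2.7 and 6.2.3]{NP}.

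\begin{theorem}\label{thm:PT}
Let $F_n=(I_{k_i}(f_n^i))_{i\le d}$, with symmetric kernels $f_n^i\in\Hg^{\otimes k_i}$. Suppose that the covariance matrix of $F_n$ converges to $\Sigma$, and that the contractions $f_n^i\otimes_mf_n^i$ tend to zero in norm for $1\le m<k_i$. Then $F_n$ converges in law to $\mathcal N(0,\Sigma)$.
\end{theorem}

Stable convergence of $\Fc$-measurable $\zeta_n$ is equivalent to convergence in law of the pairs $(X,\zeta_n)$. The usual approximation theorem \cite[Theorem 3.2]{Bil} therefore applies to it.

The next lemma is a variant of McLeish's inequality \cite{McL}. Its random variables may depend on a parameter $x\in\R$. In that case conditional expectations are taken for fixed $x$, and $\|\cdot\|$ is the norm of $L^2(\Pb\otimes dx)$. Otherwise $\|\cdot\|$ is the norm of $L^2(\Pb)$.

\begin{lemma}\label{lem:McL}
Let $(\Fc_k)$ be a filtration and $J$ a finite set of integers. For $j\in J$, let $d_j$ be $\Fc_{j+1}$-measurable and let $\pi(j)\le j$ be an integer. Suppose that $\|\E[d_j|\Fc_{j+1-r}]\|\le\Gamma_r$ whenever $0\le r\le j+1-\pi(j)$. Then
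\[
\Big\|\max_m\Big|\sum_{j\in J,\,j\le m}d_j\Big|\Big\|\le2|J|^{1/2}\Big(\Gamma_0+\sum_{k\ge0}2^{k/2}\Gamma_{2^k}\Big)+\sum_{j\in J}\Gamma_{j+1-\pi(j)}.
\]
\end{lemma}
\begin{proof}
Put $d_{j,r}=\E[d_j|\Fc_{j+1-r}]-\E[d_j|\Fc_{j-r}]$ for $0\le r\le j-\pi(j)$, and $d_{j,r}=0$ otherwise. Then $d_j=\sum_rd_{j,r}+\E[d_j|\Fc_{\pi(j)}]$. The last terms account for the last sum in the statement.

For fixed $r$, the $d_{j,r}$ are martingale differences. By Doob's inequality their maximal partial sum has norm at most $2(\sum_j\|d_{j,r}\|^2)^{1/2}$. For fixed $j$ they are orthogonal, so $\sum_{r\ge r_0}\|d_{j,r}\|^2\le\Gamma_{r_0}^2$. By the Cauchy--Schwarz inequality, the indices $2^k\le r<2^{k+1}$ contribute at most $2\cdot2^{k/2}|J|^{1/2}\Gamma_{2^k}$. The index $r=0$ contributes at most $2|J|^{1/2}\Gamma_0$.
\end{proof}

\subsection{Notation}
We write
\[
t_j=\frac jn,\qquad \widetilde X_j=\frac{X_{t_j}+X_{t_{j+1}}}2,\qquad h_n=n^{-\alpha/2},
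\]
so that $v_n(s)=n^{-1/2}h_n^{-s-1}$. When an interval $[a,b]\subset(0,\infty)$ has been fixed, we set $\Fc_k=\sigma(X_{t_i}:a\le t_i\le t_k)$ and $J_n(t)=\{j:a\le t_j,\ t_{j+1}\le t\}$. For a kernel $\theta$ we write $\theta_h=h^{-1}\theta(\cdot/h)$. Positive constants $c,C$ may depend on $X$, $\nu$ and the fixed intervals, but never on $n$.

For $j\ge1$, Lemma \ref{lem:LND} shows that $X_{t_j}+y\Delta_j$ has a density which is bounded uniformly in $y\in[0,1]$. By Fubini's theorem, $\Ec_n(g,\cdot)$ is thus almost surely well defined for $g\in L^2_{\loc}$, and is unchanged if $g$ is modified on a null set.

\section{Asymptotic behavior of the power variations}\label{sec:var}
For $\alpha=1/q$, the following is essentially the central limit theorem for variations in \cite{HJN}. We give the proof because our range of parameters is larger.

\begin{proposition}\label{prop:var}
Fix $0<a<b$ and let $V_n(t)=v_n(2\ell)\sum_{j\in J_n(t)}\Delta_j^q$. Then $V_n$ converges stably in $\mathbf D[0,b]$ to $\{Y_{t\vee a}-Y_a\}_{t\le b}$.
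\end{proposition}
\begin{proof}
Let $\omega_j=\|\Delta_j\|_2/h_n$, and let $\varrho_n(i,j)$ be the correlation of $\Delta_i$ and $\Delta_j$. By Lemma \ref{lem:cov}, uniformly in $i,j\in J_n(b)$ and for each fixed $p$,
\[
\omega_j^2-2\lambda t_j^{2\beta-\alpha}\to0,\qquad \varrho_n(j,j+p)\to\varrho(p),\qquad|\varrho_n(i,j)|\le C(1+|i-j|)^{\alpha-2}.
\]
We have $V_n=\sum_kc_kV_n^k$, where
\[
V_n^k(t)=n^{-1/2}\sum_{j\in J_n(t)}\omega_j^qH_k(\Delta_j/\|\Delta_j\|_2)
\]
belongs to the $k$th chaos. Since $\alpha<1$, dominated convergence gives, for $a\le t\le t'\le b$,
\[
\E[V_n^k(t)V_n^k(t')]\to k!\,(2\lambda)^q\sum_{p\in\mathbb Z}\varrho(p)^k\int_a^tu^{q(2\beta-\alpha)}du.
\]
For $k=1$ the limit is zero, because $\sum_{|p|\le P}\varrho(p)=(P+1)^\alpha-P^\alpha\to0$. For $k\ge3$, the contractions of order $1,\dots,k-1$ of the kernel of $V_n^k(t)$ have squared norm at most
\[
Cn^{-2}\sum_{j_1,\dots,j_4}|\varrho_n(j_1,j_2)\varrho_n(j_2,j_3)\varrho_n(j_3,j_4)|\le Cn^{-1}.
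\]
Apply Theorem \ref{thm:PT} to finitely many values of $X$ and of the $V_n^k$, $k\ge3$. Since different chaoses are orthogonal, the finite-dimensional distributions of $(X,V_n)$ converge to those of $(X,Y_{\cdot\vee a}-Y_a)$.

By hypercontractivity, $\E|V_n(t_j)-V_n(t_i)|^4\le C|t_j-t_i|^2$. The linear interpolations of $V_n$ are therefore tight by Kolmogorov's criterion, and the largest jump of $V_n$ is $O(n^{-1/4})$ in $L^4$. This completes the proof.
\end{proof}

\section{Asymptotic behavior of the Riemann sums}\label{sec:main}
\subsection{A maximal inequality}
In this subsection and the next, $h=h_n$. We begin with a single Fourier mode.

\begin{lemma}\label{lem:mode}
Fix $0<a<b$. For $j\in J_n(b)$, $r\ge0$ with $t_{j+1-r}\ge a$, and $\xi\in\R$,
\begin{align}
\|\E[\eps_j(g_\xi)|\Fc_{j+1-r}]\|_2&\le Ch\,w(h\xi)(1+r)^{\alpha/2-1},\label{eq:mix}\\
\|\E[\Delta_j^q|\Fc_{j+1-r}]\|_2&\le Ch^q(1+r)^{\alpha/2-1}.\label{eq:mixq}
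\end{align}
\end{lemma}
\begin{proof}
For $r\le1$, use $\|\Delta_j\|_2\le Ch$, together with \eqref{eq:m} and the bound $w(\xi\Delta_j)\le w(h\xi)(1+|\Delta_j|/h)^{2\ell}$.

It remains to condition on $\Fc_i$ with $i=j-r$ and $r\ge1$. Use the decomposition $\Delta_j=p+\Delta^\circ$, $\widetilde X_j=p'+\tau\Delta^\circ+G$ of Lemma \ref{lem:pred}. Since $m_\xi$ is odd, $\E[m_\xi(\Delta^\circ)]=0$. So by \eqref{eq:mode},
\begin{multline*}
|\E[\eps_j(g_\xi)|\Fc_i]|=e^{-\xi^2\|G\|_2^2/2}\,\big|\E[e^{i\xi\tau\Delta^\circ}m_\xi(p+\Delta^\circ)-m_\xi(\Delta^\circ)\,|\,\Fc_i]\big|\\
\le e^{-\xi^2\|G\|_2^2/2}\,\E\big[|m_\xi(p+\Delta^\circ)-m_\xi(\Delta^\circ)|+|\xi\tau\Delta^\circ m_\xi(\Delta^\circ)|\,\big|\,\Fc_i\big].
\end{multline*}
Put $y=|h\xi|r^{\alpha/2}$. By \eqref{eq:m}, \eqref{eq:pred} and the equivalence of Gaussian moments, the $L^2$ norm of the right-hand side is at most
\[
Ce^{-cy^2}|h\xi|^{2\ell}\big(\|p\|_2+|\tau\xi|h^2\big)\le Ch\,r^{\alpha/2-1}|h\xi|^{2\ell}(1+y)e^{-cy^2}.
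\]
As $y\ge|h\xi|$, this proves \eqref{eq:mix}. Similarly, $\E[\Delta_j^q|\Fc_i]=\E[(p+\Delta^\circ)^q-(\Delta^\circ)^q|\Fc_i]$ has norm at most $Ch^{q-1}\|p\|_2$, which gives \eqref{eq:mixq}.
\end{proof}

\begin{proposition}\label{prop:max}
For each $T>0$ there is $C$ such that, for all $g\in L^2(\R)$, $n\ge1$ and $t\le T$,
\[
\Big\|\sup_{u\le t}|\Ec_n(g,u)|\Big\|_2\le Ct^{(1+\beta-\alpha)/2}\,n^{(1-\alpha)/2}N(g,h_n).
\]
\end{proposition}
\begin{proof}
\emph{Step 1.} We first show that
\begin{equation}\label{eq:block}
\Big\|\max_{n\le m<2n}\Big|\sum_{j=n}^m\eps_j(g)\Big|\Big\|_2\le Cn^{(1-\alpha)/2}N(g,h_n).
\end{equation}
Let $\mathbf X=(X_{t_j})_{n\le j\le2n}$ and $\mathbf1=(1,\dots,1)$. Lemma \ref{lem:LND}, with a fixed function equal to $1$ on $[1,2]$, shows that the covariance matrix of $\mathbf X$ dominates $c^2\mathbf1\mathbf1^{\top}$. Thus $\mathbf X$ has the law of $\mathbf X'+c\zeta\mathbf1$, with $\zeta$ standard normal and independent of $\mathbf X'$. For measurable $F\ge0$ it follows that
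\begin{equation}\label{eq:shift}
\E F(\mathbf X)\le C\int_\R\E F(\mathbf X'+x\mathbf1)\,dx=C\int_\R\E F(\mathbf X+x\mathbf1)\,dx.
\end{equation}

Set $d_j(x)=\eps_g(X_{t_j}+x,X_{t_{j+1}}+x)$. Its Fourier transform in $x$ is $\widehat g(\xi)\eps_j(g_\xi)$. By Plancherel's theorem and \eqref{eq:mix} on $[1,2]$, Lemma \ref{lem:McL} applies in $L^2(\Pb\otimes dx)$ with $\pi(j)=n$ and
\[
\Gamma_r=ChN(g,h)(1+r)^{\alpha/2-1}.
\]
Because $\alpha<1$, the series $\sum_k2^{k/2}2^{k(\alpha/2-1)}$ converges, and $\sum_{r\le n}r^{\alpha/2-1}\le Cn^{1/2}$. The lemma gives the bound $Cn^{1/2}hN(g,h)$, and \eqref{eq:shift} turns it into \eqref{eq:block}.

\emph{Step 2.} Consider a block $2^k\le j<2^{k+1}$ with $\delta:=2^k/n\le t$. The sequence $(X_{j/n})_j$ has the law of $(\delta^\beta X_{j/2^k})_j$. Moreover, with $g^\delta=g(\delta^\beta\cdot)$,
\[
\eps_g(\delta^\beta x,\delta^\beta x')=\delta^\beta\eps_{g^\delta}(x,x'),\qquad N(g^\delta,y)=\delta^{-\beta/2}N(g,\delta^\beta y).
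\]
By \eqref{eq:block} with $2^k$ in place of $n$, the maximal partial sum over this block has norm at most
\[
C\delta^{\beta/2}(n\delta)^{(1-\alpha)/2}N(g,\delta^{\beta-\alpha/2}h_n)\le C\delta^{(1+\beta-\alpha)/2}n^{(1-\alpha)/2}N(g,h_n).
\]
Here we used \eqref{eq:N} and $\alpha\le2\beta$. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(i)]
If $g\in\mathcal P$, then $\Ec_n(g,\cdot)=0$ almost surely. In the other cases, take $\chi\in\Cc_c^\infty$ equal to $1$ on $[-L,L]$. On the event $\{\sup_{t\le T}|X_t|\le L\}$, whose probability tends to $1$ as $L\to\infty$, the processes $\Ec_n(g,\cdot)$ and $\Ec_n(\chi g,\cdot)$ agree on $[0,T]$. Since $v_n(s)n^{(1-\alpha)/2}=h_n^{-s}$, Proposition \ref{prop:max} and \eqref{eq:NB} give the result.
\end{proof}

\subsection{The limit law}
\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
Write $v_n=v_n(2\ell)$. The limit is continuous, so it is enough to work in $\mathbf D[0,b]$ for an arbitrary $b$.

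\emph{Step 1.} Let $g\in\Cc_c^\infty$ and $0<a<b$. We use small and big blocks, as in \cite{BNN,HJN}. Fix $M\ge1$ and let $u_k=a+k(b-a)/M$. For $j\in J_n(b)$ with $u_k\le t_j<u_{k+1}$, put $\pi(j)=\lceil nu_k\rceil$ and
\[
d_j=\eps_j(g)-\kappa g^{(2\ell)}(X_{t_{\pi(j)}})\Delta_j^q .
\]
Taylor's formula gives $\eps_j(g)=\kappa g^{(2\ell)}(X_{t_j})\Delta_j^q+O(|\Delta_j|^{q+1})$. Hence $\|d_j\|_2\le Ch^qM^{-\alpha/2}$ for $n\ge M$. On the other hand, $\eps_j(g)=\frac1{2\pi}\int\widehat g(\xi)\eps_j(g_\xi)d\xi$. By Lemma \ref{lem:mode}, Lemma \ref{lem:McL} therefore applies with
\[
\Gamma_r=Ch^q\min\{M^{-\alpha/2},(1+r)^{\alpha/2-1}\},
\]
where $C$ does not depend on $M$. It yields
\[
v_n\Big\|\sup_{t\le b}\Big|\sum_{j\in J_n(t)}d_j\Big|\Big\|_2\le C\sum_{k\ge0}2^{k/2}\min\{M^{-\alpha/2},2^{k(\alpha/2-1)}\}+CMn^{(\alpha-1)/2}.
\]
The right-hand side tends to zero when $n\to\infty$ and then $M\to\infty$.

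For fixed $M$, the process $v_n\sum_{j\in J_n(t)}(\eps_j(g)-d_j)$ differs from
\[
\kappa\sum_{k=0}^{M-1}g^{(2\ell)}(X_{u_k})\big(V_n(t\wedge u_{k+1})-V_n(t\wedge u_k)\big)
\]
by a term that tends to zero in probability, uniformly in $t$. Indeed, $X$ is continuous, $V_n$ is tight, and the jumps of $V_n$ vanish in the limit. By Proposition \ref{prop:var}, this process converges stably to the same expression with $Y$ in place of $V_n$. As $M\to\infty$, that expression converges to $Z_{t\vee a}(g)-Z_a(g)$, uniformly in probability. Consequently $v_n\sum_{j\in J_n(t)}\eps_j(g)$ converges stably to $Z_{t\vee a}(g)-Z_a(g)$.

\emph{Step 2.} For $g\in W^{2\ell,2}(\R)$ and $t\le b+1$, Proposition \ref{prop:max} and \eqref{eq:N} give
\begin{equation}\label{eq:sob}
v_n\Big\|\sup_{u\le t}|\Ec_n(g,u)|\Big\|_2\le Ct^{(1+\beta-\alpha)/2}\|g^{(2\ell)}\|_2.
\end{equation}
The density of $X_u$ is at most $Cu^{-\beta}$, so Doob's inequality gives
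\begin{equation}\label{eq:sobZ}
\Big\|\sup_{u\le t}|Z_u(g)|\Big\|_2\le Ct^{(1-\beta)/2}\|g^{(2\ell)}\|_2.
\end{equation}
These bounds, for $t=a+1/n$, allow us to let $a\to0$ in Step 1. This proves the claim for $g\in\Cc_c^\infty$. The same bounds, for $t=b$, extend it by density to $W^{2\ell,2}(\R)$. The localization used in part (i) extends it to $W^{2\ell,2}_{\loc}$.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem \ref{thm:rates}(iii)]
If $s>2\ell$, either hypothesis implies that $v_n(2\ell)\Ec_n(g,t)\to0$ in probability. We may therefore assume that $s\le2\ell$. Write $v_n=v_n(s)$. We call the two hypotheses the \emph{bounded case} and the \emph{convergent case}. The integer $n$ is taken large.

\emph{Step 1: Resampling.} Let $\mathbf X=(X_{t_k})_{1\le k\le\Nt}$ and $\mathcal I_n=\{k:t/3\le t_k\le2t/3\}$. Given real numbers $y_k$, apply Lemma \ref{lem:LND} to $\varphi(u)=\sum_{k\in\mathcal I_n}y_k(1-|nu-k|)_+$. This function satisfies $[\varphi]^2\le Ch_n^{-2}\sum_{k\in\mathcal I_n}y_k^2$. So there is $c_0>0$ such that
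\[
\E\Big(\sum_ky_kX_{t_k}\Big)^2\ge2c_0^2h_n^2\sum_{k\in\mathcal I_n}y_k^2 .
\]
On an auxiliary probability space we can thus realize $\mathbf X$ as
\[
X_{t_k}=X_k'+c_0h_n\zeta_k\mathbf1_{\{k\in\mathcal I_n\}}.
\]
Here the $\zeta_k$ are independent standard normal variables. The Gaussian vector $\mathbf X'$ is independent of them, and its covariance matrix is at least half that of $\mathbf X$.

Let $\mathcal J_n=\{j\in4\mathbb Z:j\pm1\in\mathcal I_n\}$. Define $\mathbf X^*$ by replacing $\zeta_j$ with an independent copy $\zeta_j^*$ for each $j\in\mathcal J_n$. Write $\Ec_n(g,t)=\Psi_n(\mathbf X)$, and set
\[
U_n=v_n\big(\Psi_n(\mathbf X)-\Psi_n(\mathbf X^*)\big).
\]
Since $\mathbf X^*$ has the law of $\mathbf X$, the sequence $U_n$ is bounded in probability.

In the convergent case, $U_n\to0$ in probability. To see this, fix $\delta>0$ and approximate the limit by a Lipschitz function $F$ of finitely many values $X_{u_i}$, $0<u_i\le t$. Since $X$ is continuous, this can be done so that, for large $n$,
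\[
\E\big[1\wedge|v_n\Psi_n(\mathbf X)-F((X_{\lfloor nu_i\rfloor/n})_i)|\big]\le\delta .
\]
The same inequality holds for $\mathbf X^*$, and each coordinate of $\mathbf X-\mathbf X^*$ is $O(h_n)$ in $L^2$. Hence $\limsup_n\E[1\wedge|U_n|]\le2\delta$.

For $x\in\R$, $z\in\R^3$ and $h>0$, define
\begin{align*}
D_h(x,z)={}&\eps_g(x,x+hz_1)+\eps_g(x+hz_1,x+hz_3)\\
&-\eps_g(x,x+hz_2)-\eps_g(x+hz_2,x+hz_3).
\end{align*}
Then $U_n=v_n\sum_{j\in\mathcal J_n}D_{h_n}(\Xi_j)$, where
\[
\Xi_j=\Big(X_{t_{j-1}},\ \frac{X_{t_j}-X_{t_{j-1}}}{h_n},\ \frac{X^*_{t_j}-X_{t_{j-1}}}{h_n},\ \frac{X_{t_{j+1}}-X_{t_{j-1}}}{h_n}\Big).
\]
Exchanging $\zeta_j$ and $\zeta_j^*$ changes the sign of the $j$th summand and leaves the others unchanged. So the law of $U_n$ is preserved when the summands are multiplied by independent random signs. The Paley--Zygmund inequality for Rademacher sums gives, for $y>0$,
\begin{equation}\label{eq:PZ}
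\Pb\Big(v_n^2\sum_{j\in\mathcal J_n}D_{h_n}(\Xi_j)^2\ge y\Big)\le12\,\Pb(U_n^2\ge y/2).
\end{equation}

\emph{Step 2: A deterministic estimate.} For $j<k$ in $\mathcal J_n$, $x,x'\in\R$ and $z,z'\in\R^3$, we claim that
\begin{multline}\label{eq:var}
\mathrm{Var}\big((x,z)\cdot\Xi_j+(x',z')\cdot\Xi_k\big)\\
\ge c\big(|z|^2+|z'|^2+(x+x')^2+(t_k-t_j)^\alpha x'^2\big).
\end{multline}
The variables $\zeta_j,\zeta_j^*,\zeta_{j+1},\zeta_k,\zeta_k^*,\zeta_{k+1}$ contribute $c_0^2(|z|^2+|z'|^2)$. The part involving $\mathbf X'$ has coefficients that sum to $x$ over $\{j-1,j,j+1\}$ and to $x'$ over $\{k-1,k,k+1\}$, and vanish elsewhere. Apply Lemma \ref{lem:LND} to it twice. A fixed function equal to $1$ on $[t/3,2t/3]$ gives the term $(x+x')^2$. A function equal to $1$ on $[t_{k-1},t_{k+1}]$, which falls linearly to $0$ within distance $(t_k-t_j)/2$ on each side, gives the last term by \eqref{eq:bump}. This proves \eqref{eq:var}.

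It follows that the density of $(\Xi_j,\Xi_k)$ is at most $C(t_k-t_j)^{-\alpha/2}$. The same argument with $x'=0$ and $z'=0$ shows that the covariance matrix of $\Xi_j$ has its eigenvalues in $[c,C]$. So on $B=[-L,L]\times[-2,2]^3$ the density of $\Xi_j$ lies between two positive constants, which depend on $L$. Put
\[
A_n=n\int_B\big(1\wedge v_n^2D_{h_n}^2\big)\,dx\,dz,\qquad Q_n=\sum_{j\in\mathcal J_n}\big(1\wedge v_n^2D_{h_n}(\Xi_j)^2\big)\mathbf1_B(\Xi_j).
\]
Since $|\mathcal J_n|\ge cn$ and $\sum_{j\ne k}|t_k-t_j|^{-\alpha/2}\le Cn^2$, we have
\[
\E Q_n\ge cA_n,\qquad \E Q_n^2\le C(A_n+A_n^2).
\]
The Paley--Zygmund inequality gives $\Pb(Q_n\ge cA_n/2)\ge c'A_n/(1+A_n)$ for some $c'>0$. Comparing with \eqref{eq:PZ}, we conclude that for every $L$,
\begin{equation}\label{eq:An}
A_n=O(1)\ \text{ in the bounded case},\qquad A_n\to0\ \text{ in the convergent case}.
\end{equation}

\emph{Step 3: Local means.} For small $h>0$, choose $n$ with $h_n\le h\le2h_n$. Let $B'=[-L,L]\times[-1,1]^3$. Since $D_h(x,z)=D_{h_n}(x,hz/h_n)$, we have $\int_{B'}(1\wedge v_n^2D_h^2)\le A_n/n$. Take $\chi\in\Cc_c^\infty$ equal to $1$ on $[-L-1,L+1]$. By Plancherel's theorem and \eqref{eq:m},
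\[
\|D_h\|_{L^2(B')}\le ChN(\chi g,h).
\]
Split $D_h=D'+D''$, where $D'=D_h\mathbf1_{\{v_n|D_h|\le1\}}$. The subset of $B'$ where $D''\neq0$ has measure at most $A_n/n$. As $n^{-1/2}=h_n^{1/\alpha}$, we get
\begin{equation}\label{eq:split}
\|D'\|_{L^2(B')}\le CA_n^{1/2}h^{s+1},\qquad \|D''\|_{L^1(B')}\le CA_n^{1/2}h^{1/\alpha+1}N(\chi g,h).
\end{equation}

Let $P(z)=z_1^q+(z_3-z_1)^q-z_2^q-(z_3-z_2)^q$. This polynomial is not zero, since $P(1,0,2)=2-2^q$. There is a finite signed measure $\eta$ on $[-1,1]$, depending only on $\nu$, such that
\[
\Lambda_h(x):=\frac1h\int_{[-1,1]^3}D_h(x,z)P(z)\,dz=\int g(x-hy)\,\eta(dy).
\]
If $g$ is replaced by $x^m$, then $D_1=0$ for $m<2\ell$, and $D_1=(2\ell)!\,\kappa P$ for $m=2\ell$. So the first nonzero moment of $\eta$ has order $2\ell$. Thus $\eta=\Theta^{(2\ell)}$ for a compactly supported function $\Theta$ with $\int\Theta\ne0$.

Choose $\vartheta\in\Cc_c^\infty$ such that $\widehat\vartheta$ and $1/\widehat\Theta$ have the same Taylor polynomial of degree $2\ell-1$ at $0$. Then $\theta=\Theta*\vartheta$ satisfies $\widehat\theta(\xi)=1+O(|\xi|^{2\ell})$, and
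\[
h^{2\ell}(g*\theta_h)^{(2\ell)}=\Lambda_h*\vartheta_h .
\]
Apply Young's inequality to the two parts in \eqref{eq:split}, using $\|\vartheta_h\|_1=C$ and $\|\vartheta_h\|_2=Ch^{-1/2}$. Since $1/\alpha>1$, we obtain, for small $h$,
\begin{equation}\label{eq:boot}
\|h^{2\ell}(g*\theta_h)^{(2\ell)}\|_{L^2(-L+1,L-1)}\le CA_n^{1/2}\big(h^s+h^{1/2}N(\chi g,h)\big).
\end{equation}

\emph{Step 4: Conclusion.} Suppose that $N(\chi g,h)=O(h^{s'})$ for every $\chi\in\Cc_c^\infty$. This is true for $s'=0$. By \eqref{eq:An}, \eqref{eq:boot} and Lemma \ref{lem:means}, we have $g\in\Bc^{s''}$ with $s''=\min(s,s'+\frac12)$. By \eqref{eq:NB}, our supposition then holds for $s''$. After finitely many iterations we reach $g\in\Bc^s$ and $N(\chi g,h)=O(h^s)$. In the convergent case the right-hand side of \eqref{eq:boot} is now $o(h^s)$, and Lemma \ref{lem:means} gives $g\in\Bc^s_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:critical} and \ref{thm:noncritical}]
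Take $s=\frac1\alpha-1$, so that $v_n(s)=1$. The cases $\alpha>1/q$, $\alpha=1/q$ and $\alpha<1/q$ correspond to $s<2\ell$, $s=2\ell$ and $s>2\ell$. Since $g$ is bounded near $0$, we have $\eps_0(g)\to0$ almost surely. Since $f$ and $X$ are continuous, \eqref{eq:decomp} shows that
\[
S_n^\nu(g,t)+\Ec_n(g,t)\to f(X_t)-f(0)
\]
almost surely, uniformly on compact intervals. The implication (c)$\Rightarrow$(b) is immediate. All the other assertions now follow from Theorem \ref{thm:rates}.
\end{proof}

\section{Appendix}\label{sec:app}
The first three lemmas concern the covariance of $X$. In each of them $0<a<b$ are fixed.

\begin{lemma}\label{lem:cov}
For $a\le u<t\le b$,
\begin{gather*}
|\partial_tR(u,t)|\le C(t-u)^{\alpha-1},\qquad|\partial_u\partial_tR(u,t)|\le C(t-u)^{\alpha-2},\\
\big|\E(X_t-X_u)^2-2\lambda u^{2\beta-\alpha}(t-u)^\alpha\big|\le C(t-u).
\end{gather*}
In particular, $|\E[\Delta_i\Delta_j]|\le Ch_n^2(1+|i-j|)^{\alpha-2}$ for $i,j\in J_n(b)$.
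\end{lemma}
\begin{proof}
On $(1,b/a]$ we have $|\phi^{(k)}(x)|\le C(x-1)^{\alpha-k}$ for $k=1,2$. This gives the bounds on the derivatives. The third estimate follows from (H.1) and the identity
\[
\E(X_t-X_u)^2=\phi(1)(t^{2\beta}-u^{2\beta})+2u^{2\beta}(\phi(1)-\phi(t/u)).
\]
For the last assertion, integrate $\partial_u\partial_tR$ if $|i-j|\ge2$, and use the Cauchy--Schwarz inequality otherwise.
\end{proof}

For a compactly supported Lipschitz function $\varphi$, put $[\varphi]=\|\varphi\|_2^{(1-\alpha)/2}\|\varphi'\|_2^{(1+\alpha)/2}$. If $\varphi$ is supported in an interval of length at most $C\delta$ and $|\varphi'|\le CA/\delta$, then
\begin{equation}\label{eq:bump}
[\varphi]\le C'A\delta^{-\alpha/2}.
\end{equation}

\begin{lemma}\label{lem:LND}
There is $C$ such that, for every Lipschitz function $\varphi$ supported in $[a,b]$ and all finite families $u_k\in(0,b]$, $y_k\in\R$,
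\[
\Big|\sum_ky_k\varphi(u_k)\Big|\le C[\varphi]\,\Big\|\sum_ky_kX_{u_k}\Big\|_2 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: The spectral density.} The process $e^{-\beta x}X_{e^x}$ is stationary, with covariance $K(x)=e^{-\beta|x|}\phi(e^{|x|})$. We may assume that $0<\gamma<\beta$. By (H.2), $\phi'$ has a limit at infinity. The limit is zero, because $|\phi(x)|\le\phi(1)x^\beta$. Hence $\phi^{(k)}(x)=O(x^{\gamma-k})$ for $k=0,1,2$, and $K,K',K''$ decay exponentially. In particular $\widehat K\ge0$ is real analytic.

For $x>0$, set $K_0(x)=K(x)+\lambda x^\alpha e^{-x}$. By (H.1) and (H.2), $K_0'$ is bounded and $|K_0''(x)|\le Cx^{\alpha-2}$. Integrate by parts once on $(0,\infty)$, and once more on $(\delta,\infty)$. For $\xi\ge1$ and $\delta=\xi^{-1/(2-\alpha)}$, this gives
\[
\Big|\int_0^\infty K_0(x)\cos(\xi x)dx\Big|\le C\xi^{-1}(\delta+\xi^{-1}\delta^{\alpha-1})=2C\xi^{-1-1/(2-\alpha)}.
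\]
This is $o(\xi^{-1-\alpha})$, since $\alpha(2-\alpha)<1$. Also
\[
\int_0^\infty x^\alpha e^{-x}\cos(\xi x)dx=\Gamma(1+\alpha)\,\mathrm{Re}\,(1-i\xi)^{-1-\alpha}.
\]
We conclude that
\[
\widehat K(\xi)\sim2\lambda\Gamma(1+\alpha)\sin(\pi\alpha/2)\,|\xi|^{-1-\alpha}\qquad\text{as }|\xi|\to\infty .
\]
Therefore $\widehat K$ has finitely many real zeros $\xi_k$, possibly none, of finite orders $n_k$.

\emph{Step 2: Duality.} Let $\Phi_0(x)=e^{-\beta x}\varphi(e^x)$ and $I=(\log b,\log b+1)$. The functions $x^me^{-i\xi_kx}$, $0\le m<n_k$, are linearly independent on $I$. So there is a fixed finite-dimensional subspace of $\Cc_c^\infty(I;\mathbb C)$ containing a function $\Phi_1$ with the following properties: $\|\Phi_1\|_{W^{1,2}}\le C\|\varphi\|_2$, and the Fourier transform of $\Phi=\Phi_0+\Phi_1$ vanishes to order $n_k$ at each $\xi_k$.

As $\Phi$ is supported in a fixed interval, each derivative of $\widehat\Phi$ is bounded by a constant times $\|\varphi\|_2$. Taylor's formula near the zeros, followed by the H\"older and Poincar\'e inequalities, gives
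\[
\int\frac{|\widehat\Phi|^2}{\widehat K}\le C\|\varphi\|_2^2+C\int|\widehat\Phi(\xi)|^2|\xi|^{1+\alpha}d\xi\le C[\varphi]^2 .
\]
Put $\Pi(\xi)=\sum_ky_ku_k^{\beta+i\xi}$. Since $\Phi_1(\log u_k)=0$ for all $k$,
\[
\sum_ky_k\varphi(u_k)=\frac1{2\pi}\int\widehat\Phi\,\Pi,\qquad \Big\|\sum_ky_kX_{u_k}\Big\|_2^2=\frac1{2\pi}\int|\Pi|^2\widehat K .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:pred}
Let $a\le t_i<t_j\le b$, $r=j-i$ and $h=h_n$. Then
\[
\Delta_j=p+\Delta^\circ,\qquad\widetilde X_j=p'+\tau\Delta^\circ+G,
\]
where $\tau\in\R$ and the variables are centered Gaussian. The variables $p,p'$ are $\Fc_i$-measurable, and $\Fc_i$, $\Delta^\circ$, $G$ are independent. Moreover $\|\Delta^\circ\|_2\le Ch$ and
\begin{equation}\label{eq:pred}
\|p\|_2\le Chr^{\alpha/2-1},\qquad|\tau|\le Cr^{\alpha-1},\qquad\|G\|_2\ge chr^{\alpha/2}.
\end{equation}
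\end{lemma}
\begin{proof}
Take $p=\E[\Delta_j|\Fc_i]$ and $p'=\E[\widetilde X_j|\Fc_i]$, and let $\tau\Delta^\circ$ be the projection of $\widetilde X_j$ on $\Delta^\circ=\Delta_j-p$. We use Lemmas \ref{lem:cov} and \ref{lem:LND} on $[a/2,2b+2]$.

Let $\varphi$ be equal to $1$ on $[t_j,t_{j+1}]$, zero outside $[t_i,t_{j+1}+r/n]$, and linear in between. Writing $G=\sum_ky_kX_{t_k}$, we have $\sum_ky_k\varphi(t_k)=1$. So \eqref{eq:bump} gives $\|G\|_2\ge c(r/n)^{\alpha/2}$. In the same way, the function $(1-n|u-t_{j+1}|)_+$ gives $\|\Delta^\circ\|_2\ge ch$.

Next let $F(u)=\E[X_u\Delta_j]$. For $a/2\le u<t_j$, Lemma \ref{lem:cov} gives
\[
|F(u)|\le Cn^{-1}(t_j-u)^{\alpha-1},\qquad|F'(u)|\le Cn^{-1}(t_j-u)^{\alpha-2}.
\]
Put $\delta_m=2^mr/n$ for $m\ge0$. Using a dyadic partition of unity and a fixed cutoff between $a/2$ and $a$, write $F=\sum_m\varphi_m$ on $[a,t_i]$. Here $\varphi_m$ is supported in $\{u\ge a/2:\delta_m/2\le t_j-u\le2\delta_m\}$, and $|\varphi_m'|\le Cn^{-1}\delta_m^{\alpha-2}$. If $p=\sum_{k\le i}y_kX_{t_k}$, then Lemma \ref{lem:LND} and \eqref{eq:bump} yield
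\[
\|p\|_2^2=\sum_ky_kF(t_k)\le C\|p\|_2\sum_{m\ge0}n^{-1}\delta_m^{\alpha/2-1}\le C\|p\|_2\,hr^{\alpha/2-1}.
\]
This is the bound for $p$. Finally, since $\Delta^\circ$ is orthogonal to $X_{t_i}$,
\[
\tau\|\Delta^\circ\|_2^2=\tfrac12\phi(1)\big(t_{j+1}^{2\beta}-t_j^{2\beta}\big)-F(t_i)-\E[(\widetilde X_j-X_{t_i})p].
\]
The first two terms are $O(n^{-1}(r/n)^{\alpha-1})=O(h^2r^{\alpha-1})$. The third is at most $Chr^{\alpha/2}\|p\|_2$ in absolute value, which is of the same order. This gives the bound for $\tau$.
\end{proof}

The last lemma is a form of the classical description of Besov spaces by local means. The telescoping identity in its proof is borrowed from Caravenna and Zambotti \cite{CZ}.

\begin{lemma}\label{lem:means}
Let $\theta\in\Cc_c^\infty(\R)$ satisfy $\widehat\theta(\xi)=1+O(|\xi|^{2\ell})$. Let $g\in L^2_{\loc}$ and $0<s\le2\ell$. If
\[
\|h^{2\ell}(g*\theta_h)^{(2\ell)}\|_{L^2(I)}=O(h^s)\qquad\text{as }h\to0
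\]
for every bounded interval $I$, then $g\in\Bc^s$. If this holds with $o(h^s)$, then $g\in\Bc_0^s$.
\end{lemma}
\begin{proof}
For $s=2\ell$, note that $(g*\theta_h)^{(2\ell)}\to g^{(2\ell)}$ as distributions. In the first case $g^{(2\ell)}\in L^2_{\loc}$ by weak compactness, and in the second $g^{(2\ell)}=0$.

Let $s<2\ell$ and $g_h=g*\theta_h*\theta_{2h}$, which tends to $g$ in $L^2_{\loc}$. The moments of $\theta_{1/2}-\theta_2$ of order less than $2\ell$ vanish. So this function equals $\psi^{(2\ell)}$ for some $\psi\in\Cc_c^\infty$, and
\[
g_{h/2}-g_h=g*\theta_h*(\theta_{h/2}-\theta_{2h})=h^{2\ell}(g*\theta_h)^{(2\ell)}*\psi_h .
\]
Summing over $h,h/2,h/4,\dots$ gives $\|g-g_h\|_{L^2(I)}=O(h^s)$. The hypothesis also gives $h^{2\ell}\|g_h^{(2\ell)}\|_{L^2(I)}=O(h^s)$.

Let $\chi\in\Cc_c^\infty(I)$. On $I$, the intermediate derivatives of $g_h$ are controlled in $L^2$ by $g_h$ and $g_h^{(2\ell)}$. Hence, by \eqref{eq:N},
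\[
N(\chi g,h)\le\|\chi(g-g_h)\|_2+Ch^{2\ell}\big(\|g_h^{(2\ell)}\|_{L^2(I)}+\|g_h\|_{L^2(I)}\big)=O(h^s).
\]
The same estimates hold with $o$ in place of $O$. Since $\int_{|\xi|\ge1/h}|\widehat{\chi g}|^2\le2\pi N(\chi g,h)^2$, the lemma follows.
\end{proof}

\end{document}
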